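\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sm}{\setminus}
\newcommand{\cF}{\mathcal F}
\setlist[enumerate]{label=(\roman*),noitemsep}

\title{Burling graphs:\\ characterizations by obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pournajafi and Trotignon characterized Burling graphs by the existence of a tree, a partial order or a geometric representation, and later asked for their forbidden induced subgraphs. We characterize Burling graphs by forbidden structures: they are the graphs with no triangle and no blocked hole. A hole is blocked if every choice of its pivot can be refuted by inspecting holes and induced paths, with at most six choices remembered at a time. The theorem extends to partially oriented graphs. For oriented graphs, the obstructions reduce to directed cycles and invertible pairs.

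We also prove that minimal non-Burling graphs contain arbitrarily large complete bipartite graphs. So no list of forbidden induced subgraphs of bounded treewidth defines the class.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. A \emph{hole} is an induced cycle of length at least four. The set $N[z]$ consists of a vertex $z$ and its neighbors.

\subsection*{Burling graphs}

Burling~\cite{Burling} constructed triangle-free intersection graphs of boxes in $\mathbb R^3$ with arbitrarily large chromatic number. Their induced subgraphs are the \emph{Burling graphs}. Pawlik et al.~\cite{Pawlik} used them to disprove a conjecture of Scott, and Abrishami et al.~\cite{Abrishami} showed that they form a minimal hereditary class of unbounded chromatic number.

Pournajafi and Trotignon~\cite{PT1} proved that Burling graphs are exactly the graphs derived from certain trees, the intersection graphs of strict families of frames, segments or boxes, and the graphs that admit an orientation and a partial order satisfying four axioms. Pournajafi~\cite{P} extended the geometric part to every compact path-connected planar shape other than an axis-parallel rectangle. Rz\k{a}\.zewski and Walczak~\cite{RW} used the axioms to recognize Burling graphs in polynomial time.

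Each of these characterizations asks for one object that represents the whole graph, and none says what a non-Burling graph must contain. Several families of non-Burling graphs are known~\cite{Chalopin,PT2}, and Question~1 of~\cite{PT2} asks for the list of all minimal ones. To our knowledge, no complete family of obstructions has been described.

\subsection*{Characterizations by obstructions}

In a representation of a Burling graph, every hole has a \emph{pivot}~\cite{PT2}: a vertex $z$ that encloses the component of $G\sm N[z]$ containing the rest of the hole. We call such a vertex and component a \emph{nest}. Two nests may conflict for an evident reason, and choosing some nests may force a further choice along an induced path. A hole is \emph{blocked} if these rules refute each of its nests, with at most six nests under consideration at any time. The precise definition is in Section~\ref{sec:nests}. Our main result, Theorem~\ref{t:main}, is the following.

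\begin{quote}
\emph{A graph is a Burling graph if and only if it has no triangle and no blocked hole.}
\end{quote}

We prove it in a form that allows any set of edges to be oriented in advance. It has two consequences.

The first concerns oriented Burling graphs, the derived graphs of~\cite{PT1}. They are exactly the oriented graphs with no directed cycle and no \emph{invertible pair} (Theorem~\ref{t:oriented}). This obstruction consists of two chains of forcing steps. It is modeled on those known for interval graphs~\cite{FHHR} and circular-arc graphs~\cite{FHS}.

The second strengthens the axiomatic characterization of~\cite{PT1} directly. It is enough to satisfy the axioms consistently on sets of at most 14 vertices (Theorem~\ref{t:local}). Consistency is meant in the sense of constraint satisfaction~\cite{FV}.

The closest earlier work is the algorithm of~\cite{RW}. It decides by dynamic programming which components of $G\sm N[z]$ can be placed inside $z$, trying every vertex of the component as its root. We borrow this point of view, together with the composition lemmas of Section~\ref{sec:glue}. What is new is that a failure is always explained by holes, induced paths and a bounded number of simultaneous choices.

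\subsection*{Minimal non-Burling graphs}

Familiar non-Burling graphs, such as wheels and certain subdivisions of $K_4$~\cite{PT2}, have small treewidth. One might hope that the complete list consists of configurations of this kind. This is false: for every $k$, some bipartite minimal non-Burling graph contains an induced $K_{k,k}$ (Theorem~\ref{t:biclique}).

\subsection*{Sum up}

Sections~\ref{sec:nests} to~\ref{sec:main} prove the main theorem, Section~\ref{sec:cons} derives its consequences, and Section~\ref{sec:min} constructs the graphs of large treewidth. Our obstructions form a complete family, but for non-oriented graphs they are defined inductively. We do not enumerate the minimal non-Burling graphs, and we do not claim that the constants 6 and 14 are optimal.

\section{Notation}

\subsection*{Notation for graphs}

In a \emph{partially oriented graph}, some edges have a given direction. These are the \emph{prescribed arcs}, and induced subgraphs inherit them. Non-oriented and oriented graphs are the two extreme cases. Words such as neighbor, path and connected refer to the underlying graph. From now on, graphs are partially oriented unless stated otherwise.

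We identify a component with its vertex set. For a set $X$ of vertices, $N(X)$ is the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. A \emph{block} is a maximal connected subgraph with no cut vertex. In a 2-connected triangle-free graph every edge lies on a hole, namely on a shortest cycle through it. A \emph{branch} of a rooted tree is a path from a vertex to one of its descendants.

\subsection*{Notation for structures}

\begin{definition}
A \emph{structure} on $G$ consists of an acyclic orientation $\to$ of $G$ that contains the prescribed arcs, and a strict partial order $\prec$ on $V(G)$, such that:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item if $x\prec y$, $x\prec z$ and $y\ne z$, then $y$ and $z$ are comparable;
\item if $x\to y$, $x\to z$ and $y\ne z$, then $y$ and $z$ are comparable;
\item if $x\to y$ and $x\prec z$, then $y\prec z$;
\item if $x\to y$ and $y\prec z$, then $x\to z$ or $x\prec z$.
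\end{enumerate}
\end{definition}

Structures are the Burling sets of~\cite{PT1}. By Theorem~5.7 of that paper, a non-oriented or oriented graph is a Burling graph if and only if it has a structure. A structure restricts to every induced subgraph. By (A3) and (A4), adjacent vertices are incomparable.

We say that $x$ is \emph{inside} $z$ if $x\prec z$. As in~\cite{RW}, a vertex is \emph{exposed} if it is inside no vertex, and is a \emph{probe} if it is a source comparable to no other vertex. A structure is \emph{rooted at $z$} if all neighbors of $z$ are probes and all vertices outside $N[z]$ are inside $z$. In that case $z$ is an exposed sink.

\section{Nests and blocked holes}\label{sec:nests}

This section defines the obstructions and shows that Burling graphs avoid them.

\begin{lemma}\label{l:pocket}
Suppose that $y\prec z$ in a structure on $G$, and let $L$ be the component of $G\sm N[z]$ containing $y$. Then every vertex of $L$ is inside $z$, and every edge between $N(L)$ and $L\cup\{z\}$ is directed away from $N(L)$.
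\end{lemma}

\begin{proof}
Let $u\prec z$ and let $v$ be a neighbor of $u$. If $v\notin N(z)$, then $v\prec z$ by (A3) or (A4). If $v\in N(z)$, then $v$ is not inside $z$. So (A3) gives $v\to u$, and then (A4) gives $v\to z$.
\end{proof}

\begin{definition}
Let $L$ be a component of $G\sm N[z]$ with $N(L)\neq\varnothing$. The \emph{arcs} of $(z,L)$ are the edges between $N(L)$ and $L\cup\{z\}$, directed away from $N(L)$. If none of them is opposite to a prescribed arc, then $(z,L)$ is a \emph{nest}, with \emph{pivot} $z$, \emph{pocket} $L$ and \emph{boundary} $N(L)$.

Two nests $(z,L)$ and $(z',L')$ \emph{conflict} if they have opposite arcs, or if $z\in L'$ and $z'\in L$.
\end{definition}

Note that $N(L)\subseteq N(z)$. A nest $(z,L)$ \emph{holds} in a structure if the vertices of $L$ are inside $z$.

Let $F$ be a set of nests. The \emph{arcs of $F$} are the prescribed arcs and the arcs of the nests in $F$. A \emph{test for $F$} is either a hole, or an induced path $v_0\dots v_\ell$ with $\ell\ge2$ such that $v_1\to v_0$ and $v_{\ell-1}\to v_\ell$ are arcs of $F$. A nest $(z,L)$ is \emph{on} a test $Q$ if $Q$ has three consecutive vertices $z,x,y$ with $y\in L$. When $Q$ is a hole, $L$ then contains all of $Q\sm N[z]$.

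\begin{definition}\label{d:blocked}
A set $F$ of at most six nests is \emph{blocked} if this follows from finitely many applications of these rules:
\begin{enumerate}
\item $F$ is blocked if it contains two conflicting nests, or a blocked subset;
\item $F$ is blocked if $|F|\le5$ and there is a test $Q$ for $F$ such that $F\cup\{N\}$ is blocked for every nest $N$ on $Q$.
\end{enumerate}
The graph is \emph{blocked} if $\varnothing$ is blocked. A hole is \emph{blocked} if $\{N\}$ is blocked for every nest $N$ on it.
\end{definition}

In a non-oriented graph the only tests for $\varnothing$ are holes. So such a graph is blocked exactly when it has a blocked hole.

For example, subdivide every edge of $K_4$ once. Each vertex $z$ is the pivot of exactly one nest, whose boundary is $N(z)$, and any two nests conflict. Since some hole avoids $z$, this nest is blocked. Hence every hole is blocked.

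\begin{lemma}\label{l:swallow}
If $(z,L)$ and $(z',L')$ do not conflict and $L'$ meets $N(L)$, then $L\subsetneq L'$.
\end{lemma}

\begin{proof}
Let $x\in L'\cap N(L)$, so $x$ is adjacent to $z$. If $z'\in L$, then $z\in L'$, a conflict. If $z'\in N(L)$, then $z\in N(L')$ and the two nests direct $zz'$ in opposite ways. So $z'\notin N[L]$, and the connected set $L\cup\{x\}$ lies in $L'$.
\end{proof}

\begin{lemma}\label{l:sound}
Let $F$ be a set of nests that hold in a structure on $G$. Then no two of them conflict, and on every test for $F$ some nest holds. Moreover, $G$ is triangle-free and not blocked.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:pocket}, the arcs of $F$ are arcs of the structure. Since $\prec$ is asymmetric, there is no conflict. Every test has a vertex whose two neighbors on the test are out-neighbors. For a hole this follows from acyclicity, and for a path from the directions of its end edges. Now (A2) and Lemma~\ref{l:pocket} give a nest on the test that holds.

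By induction on Definition~\ref{d:blocked}, no set of nests that hold is blocked. In particular, $\varnothing$ is not. Finally, an acyclic triangle would violate (A2).
\end{proof}

\section{Gluing structures}\label{sec:glue}

The two lemmas below are minor variants of the tools of Rz\k{a}\.zewski and Walczak~\cite[Sections~2 and~3]{RW}. We prove them in the form that we need.

\begin{lemma}\label{l:glue}
Let $G$ be the union of induced subgraphs $G_1$ and $G_2$, each with a structure. Let $Q=V(G_1)\cap V(G_2)$ and $q\in Q$. Suppose that one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Q=\{q\}$ and $q$ is an exposed sink of $G_1$. Let $W=\{w\in V(G_2): q\prec w\}$.
\item All vertices of $Q$ are probes of $G_1$, and in $G_2$ they have the same out-neighbors and are inside the same vertices. Let $W=\{w\in V(G_2): q\prec w\text{ or }q\to w\}$.
\end{enumerate}
Keep both structures and put every vertex of $V(G_1)\sm Q$ inside every vertex of $W$. The result is a structure on $G$.
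\end{lemma}

\begin{proof}
Write $U(x)=\{y:x\prec y\}$ and $O(x)=\{y:x\to y\}$, with subscripts for $G_1$ and $G_2$. Apart from acyclicity, the definition of a structure says that for every $x$:
\begin{itemize}[noitemsep]
\item $x\notin U(x)$, and both $U(x)$ and $O(x)$ are chains;
\item $U(y)\subseteq U(x)$ for all $y\in U(x)$;
\item $U(x)\subseteq U(y)\subseteq U(x)\cup O(x)$ for all $y\in O(x)$.
\end{itemize}
It follows that $W$ is a chain and contains $U_2(w)$ for all $w\in W$. Also $W\cap Q=\varnothing$.

After gluing, $U(x)=U_2(x)$ on $V(G_2)$, and $U(x)=U_1(x)\cup W$ on $V(G_1)\sm Q$. In case (a) the latter formula also holds for $q$. In case (b), no set $U_1(x)$ or $O_1(x)$ meets $Q$. So the three conditions are inherited from $G_1$ or $G_2$, except possibly for $x\in Q$ in case (b).

For such an $x$, the set $O(x)=O_1(x)\cup O_2(x)$ is a chain because $O_2(x)\subseteq W$. For $y\in O_1(x)$ we have $U(y)=U_1(y)\cup U_2(x)\cup O_2(x)$ and $U_1(y)\subseteq O_1(x)$, as required.

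Finally, all arcs between $V(G_1)\sm Q$ and $V(G_2)$ go the same way, so there is no directed cycle.
\end{proof}

Observe that $W$ contains no probe of $G_2$. So a probe of $G_2$ remains a probe if it is outside $Q$, or if we are in case (b).

A connected set $C$ is \emph{good} if $G[N[C]]$ has a structure in which all vertices of $N(C)$ are probes. We say that $C'$ is \emph{below} $C$ if every vertex of $C$ with a neighbor in $N(C')$ is adjacent to all of $N(C')$. Two sets are \emph{nested} if one is below the other.

\begin{lemma}\label{l:nested}
Let $X$ be a stable set of $G$. Suppose that the components of $G\sm X$ are good, pairwise nested, and each have a neighbor in $X$. Then $G$ has a structure in which all vertices of $X$ are probes.
\end{lemma}

\begin{proof}
We use induction on the number of components, the case of no component being trivial. Choose a component $C'$ with $|N(C')|$ minimum. Subject to this, choose it not below itself if possible.

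Suppose that $C'$ is not below some other component $C$. Then they have a common neighbor and $C$ is below $C'$. So $N(C)\subseteq N(C')$, and equality holds by minimality. Hence $C'$ is below itself and $C$ is not, contrary to our choice.

So all vertices of $N(C')$ have the same neighbors in $G\sm C'$. Apply the induction hypothesis to $G\sm C'$, and add $G[N[C']]$ by Lemma~\ref{l:glue}(b).
\end{proof}

\section{Equality of Burling graphs and unblocked graphs}\label{sec:main}

We now prove the converse of Lemma~\ref{l:sound}. Up to Theorem~\ref{t:main}, all graphs are triangle-free.

\subsection*{Systems of nests}

\begin{definition}
A \emph{$k$-system} on $G$ is a non-empty family $\cF$ of sets of nests, closed under taking subsets, such that:
\begin{enumerate}
\item no member of $\cF$ contains two conflicting nests;
\item if $F\in\cF$, $|F|<k$ and $Q$ is a test for $F$, then $F\cup\{N\}\in\cF$ for some nest $N$ on $Q$.
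\end{enumerate}
\end{definition}

If $G$ is not blocked, then the unblocked sets of at most six nests form a 6-system.

A nest $N$ is \emph{alive} if $\{N\}\in\cF$. Its pocket and its arcs are then called alive too. A vertex is \emph{free} if it lies in no alive pocket. It is \emph{outward} if it is free and no alive or prescribed arc enters it. The system is \emph{sound} if all alive pockets are good.

We use two operations on a $k$-system $\cF$. First, if $N$ is alive, then
\[\cF_N=\{F: F\cup\{N\}\in\cF\}\]
is a $(k-1)$-system. Its alive nests are alive in $\cF$ and do not conflict with $N$.

Second, let $H$ be an induced subgraph of $G$. A nest $(z,L)$ of $G$ \emph{induces} every nest $(z,L')$ of $H$ with $L'\subseteq L$. Let $\cF|H$ consist of the sets of nests of $H$ whose members are induced by members of a single $F\in\cF$. The arcs of $(z,L')$ are arcs of $(z,L)$, and a nest on a test contained in $H$ induces a nest on that test. So $\cF|H$ is a $k$-system on $H$. Also $N_H(L')\subseteq N(L)$, so $L'$ is good in $H$ whenever $L$ is good in $G$.

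Both operations preserve soundness. Under both, free vertices stay free and outward vertices stay outward.

\begin{lemma}\label{l:spread}
Let $x$ be free in a 2-system on a 2-connected graph $B$.
\begin{enumerate}
\item Every alive nest on a hole through $x$ has both edges of the hole at $x$ among its arcs. They enter $x$ if $x$ is the pivot, and leave $x$ otherwise.
\item Every prescribed arc at $x$ is alive.
\item If some alive arc enters $x$, then $y\to x$ is alive for every neighbor $y$ of $x$. If some alive arc leaves $x$, then $x\to y$ is alive for every neighbor $y$ of $x$.
\end{enumerate}
In particular, $x$ is outward as soon as $y\to x$ is not alive for one neighbor $y$.
\end{lemma}

\begin{proof}
Since $x$ is not in the pocket, it is the pivot or a neighbor of the pivot on the hole. This gives (i). Every edge lies on a hole and every hole carries an alive nest, so (ii) follows.

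For (iii), call two neighbors of $x$ \emph{linked} if they lie on a common hole through $x$. If $N(x)$ is split into two non-empty parts, then a shortest path between them in $B\sm x$ forms a hole with $x$. So the graph of linked pairs is connected.

Let $y$ and $y'$ be linked, and let $N$ be an alive nest that has $xy$ as an arc, in either direction. Extend $\{N\}$ by a nest on a hole through $y,x,y'$. This nest directs $xy$ as $N$ does. By (i), it directs $xy'$ in the same way relative to $x$.
\end{proof}

\begin{lemma}\label{l:split}
Let $X$ be a stable set of outward vertices in a 4-system $\cF$ on a 2-connected graph $B$. Let $C$ and $C'$ be distinct components of $B\sm X$. Then $C$ and $C'$ are nested. If $y\in C$ and $y'\in C'$ have a common neighbor, then $(y,C')$ or $(y',C)$ is an alive nest.
\end{lemma}

\begin{proof}
Let $x\in X$ be adjacent to $y\in C$ and $y'\in C'$, and let $F\in\cF$ with $|F|\le1$. Extend $F$ by a nest on a hole through $xy$, and then by a nest on a hole through $xy'$. By Lemma~\ref{l:spread}(i), the resulting set has the arcs $x\to y$ and $x\to y'$. So the path $yxy'$ is a test for it, and we may add a nest on this path.

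Suppose that the pivot of this nest is $y$. Its pocket contains $C'$, since $y$ has no neighbor in $C'$. It avoids $X$, so it equals $C'$. The other case is symmetric. Hence
\begin{equation}\label{e:wedge}
F\cup\{(y,C')\}\in\cF\quad\text{or}\quad F\cup\{(y',C)\}\in\cF.
\end{equation}
This proves the last assertion.

Suppose that $C$ and $C'$ are not nested. Then some $y\in C$ has a neighbor $x\in N(C')$ but is not adjacent to all of $N(C')$. Likewise, some $y'\in C'$ has a neighbor $x'\in N(C)$ but is not adjacent to all of $N(C)$. So neither $(y,C')$ nor $(y',C)$ is a nest. Take $w'\in C'\cap N(x)$ and $w\in C\cap N(x')$. By~\eqref{e:wedge} for $y,w'$, the set $F=\{(w',C)\}$ is in $\cF$. By~\eqref{e:wedge} for $w,y'$, so is $\{(w',C),(w,C')\}$. But these two nests conflict.
\end{proof}

\subsection*{Structures on blocks}

The next lemma is the heart of the proof.

\begin{lemma}\label{l:block}
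Let $B$ be 2-connected or a single edge, and let $c$ be free in a sound 5-system $\cF$ on $B$. Then $B$ has a structure rooted at a vertex $z$ such that $N[z]$ contains all free vertices. We can take $z\in N(c)$ if $c$ is outward, and $z=c$ otherwise.
\end{lemma}

\begin{proof}
We use induction on $|V(B)|$. A single edge has no nest. We root it at $c$ if a prescribed arc enters $c$, and at its other end otherwise. So let $B$ be 2-connected.

\smallskip
\emph{Case 1: $c$ is not outward.} By Lemma~\ref{l:spread}(ii), some alive nest $N$ has an arc entering $c$. The opposite arc is not alive in $\cF_N$. So by Lemma~\ref{l:spread}(iii), no arc leaving $c$ is alive in $\cF_N$. Thus $c$ lies neither in the pocket nor in the boundary of a nest alive in $\cF_N$. It follows that every vertex of $X=N(c)$ is free in $\cF_N$, and then outward by Lemma~\ref{l:spread}.

Apply Lemma~\ref{l:split} to $\cF_N$ and $X$. Since $c$ is free, all components of $B\sm X$ other than $\{c\}$ are alive pockets. So they are good and contain no free vertex. They are also pairwise nested. By Lemma~\ref{l:nested}, $B\sm c$ has a structure in which the vertices of $X$ are probes. Glue it, by Lemma~\ref{l:glue}(b), to the star whose arcs go from $X$ to $c$. The result is rooted at $c$.

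\smallskip
\emph{Case 2: $c$ is outward.} A hole through $c$ carries an alive nest, which has $c$ in its boundary. Among all alive nests with $c$ in their boundary, choose $N=(p,L)$ with $L$ maximal. Put $X=N(L)$.

Suppose that a pocket $L'$ alive in $\cF_N$ meets $X$. Then $L\subsetneq L'$ by Lemma~\ref{l:swallow}. Since $c$ is free, $c\in N(L')$, contrary to the choice of $N$. So every $x\in X$ is free in $\cF_N$. The arc $p\to x$ is not alive in $\cF_N$, so $x$ is outward in $\cF_N$. Hence Lemma~\ref{l:split} applies to $\cF_N$ and $X$.

We claim that some component $C$ of $B\sm X$ satisfies:
\begin{enumerate}[label=(\arabic*)]
\item every vertex of $C$ with a neighbor in $X$ is adjacent to all of $X$;
\item every other component of $B\sm X$ is an alive pocket of $\cF$.
\end{enumerate}
Suppose first that some component $C$ is not an alive pocket of $\cF$. Then $C\neq L$. If $y\in C$ has a neighbor in $X$, then $(y,L)$ is a nest by Lemma~\ref{l:split}, which gives (1). So $N(C)=X$, and Lemma~\ref{l:split} also gives (2). Suppose now that all components are alive pockets. The component containing $p$ and the component $L$ both have neighborhood $X$, and they are nested. So one of them satisfies (1). This proves the claim.

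Let $B'=B[C\cup\{c\}]$, which is smaller than $B$. The vertex $c$ is not a cut vertex of $B'$. Suppose that some $v\in C$ is. A component of $B'\sm v$ that does not contain $c$ has no neighbor in $X$, by (1). So $v$ is a cut vertex of $B$, a contradiction. Hence $B'$ is 2-connected or an edge.

Apply the induction hypothesis to $\cF|B'$. It gives a structure on $B'$ rooted at some $z\in C\cap N(c)$, such that $N[z]$ contains all free vertices of $C$. In this structure $c$ is a probe. By (1), we may add the other vertices of $X$ as copies of $c$. No prescribed arc enters them, since they are outward in $\cF_N$. We obtain a structure on $B[C\cup X]$ rooted at $z$.

By (2) and Lemmas~\ref{l:split} and~\ref{l:nested}, $B\sm C$ has a structure in which the vertices of $X$ are probes. Glue it to $B[C\cup X]$ by Lemma~\ref{l:glue}(b). This puts $B\sm(C\cup X)$ inside $z$, so the result is rooted at $z$. By (2), all free vertices lie in $N[z]$.
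\end{proof}

\begin{lemma}\label{l:extend}
Let $t$ be free in a sound 5-system $\cF$ on a connected graph $G$. Let $G_0$ be either the single vertex $t$ or a connected union of blocks containing $t$. Then every structure on $G_0$ extends to $G$, in such a way that probes with no neighbor outside $G_0$ remain probes.
\end{lemma}

\begin{proof}
We add the blocks one at a time. Let $B$ be a block that meets $G_0$ in exactly one vertex $c$. If a nest of $G$ has its pivot in $B$ and has $c$ in its pocket, then the pocket contains all of $G_0$, including $t$. So $c$ is free in $\cF|B$. By Lemma~\ref{l:block}, $B$ has a structure in which $c$ is an exposed sink or a probe. Apply Lemma~\ref{l:glue} with $G_1=B$ and $G_2=G_0$.
\end{proof}

\begin{lemma}\label{l:probes}
Let $P$ be a non-empty stable set of outward vertices in a sound 5-system $\cF$ on a connected graph $G$. If $G\sm P$ is non-empty and connected, then $G$ has a structure in which all vertices of $P$ are probes.
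\end{lemma}

\begin{proof}
No vertex of $P$ is a cut vertex. Consider the tree whose nodes are the blocks and cut vertices of $G$, and let $T$ be its smallest subtree containing all blocks that meet $P$. Let $G_0$ be the union of the blocks in $T$. By Lemma~\ref{l:extend}, it is enough to find the structure on $G_0$. Note that if $c$ is a cut vertex of $G_0$, then every component of $G_0\sm c$ meets $P$.

The \emph{ports} of a block $B$ in $T$ are its vertices that belong to $P$ or are cut vertices of $G_0$. They are free in $\cF|B$. Indeed, if a nest with pivot in $B$ has such a cut vertex $c$ in its pocket, then the pocket contains a component of $G_0\sm c$, and so meets $P$.

Call $z\in V(B)\sm P$ a \emph{head} of $B$ if $N[z]$ contains all ports of $B$ and $B$ has a structure rooted at $z$. Every block in $T$ has a head. To see this, apply Lemma~\ref{l:block} to a port, chosen in $P$ if possible.

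Call an edge $Bc$ of $T$ \emph{bad} if $c$ is not a head of $B$. In that case $c$ is outward in $\cF|B$, by Lemma~\ref{l:block}. If $B$ is 2-connected, then every alive nest on a hole of $B$ through $c$ has an arc from $c$ into $B$. If $B$ is an edge, then it is a prescribed arc leaving $c$.

For a bad edge $Bc$, let $T(B,c)$ be the component containing $B$ after $Bc$ is deleted from $T$. We claim that these subtrees pairwise intersect. Suppose that $T(B_1,c_1)$ and $T(B_2,c_2)$ are disjoint. By the previous paragraph, some $F\in\cF$ with $|F|\le2$ has arcs $c_1\to y_1$ and $c_2\to y_2$ with $y_i\in V(B_i)$. Join $c_1$ to $c_2$ by a shortest path, possibly of length zero, and add $y_1$ and $y_2$ at its ends. This path is induced, so it is a test for $F$.

Let $(z,L)$ be an alive nest on it. Up to symmetry, $y_1\in L$, and $z$ lies on the subpath from $c_1$ to $y_2$ with $z\neq c_1$. Then $z$ has no neighbor in the component of $G_0\sm c_1$ containing $y_1$. So $L$ contains this component and meets $P$, a contradiction. This proves the claim.

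By the Helly property of subtrees, some node of $T$ lies in all the $T(B,c)$. If this node is a cut vertex, then its neighbors in $T$ lie in all of them too. So some block $B_0$ does. For every other block $B$ in $T$, the cut vertex of $B$ in the direction of $B_0$ is then a head of $B$.

Root $B_0$ at any head, and every other block at this cut vertex. Glue the blocks by Lemma~\ref{l:glue}(a), in order of distance from $B_0$. All ports are exposed, so $W=\varnothing$ at every step. Each vertex of $P$ is a probe of its only block, and it remains a probe.
\end{proof}

\subsection*{Equality of the two classes}

\begin{lemma}\label{l:six}
Every 6-system $\cF$ is sound.
\end{lemma}

\begin{proof}
Otherwise, choose an alive nest $N=(z,K)$ with $K$ not good and minimal with this property. Put $P=N(K)$ and $H=G[N[K]]$. The set $P$ is stable, and $\cF'=\cF_N|H$ is a 5-system on $H$.

Let $(p,L')$ be alive in $\cF'$, induced by a nest $(p,L)$ alive in $\cF_N$. If $p\in P$, then $(p,L')$ has an arc from $K$ to $p$, which is opposite to an arc of $N$. So $p\in K$. In particular $K\not\subseteq L$, so $L$ avoids $P$ by Lemma~\ref{l:swallow}. Hence $L\subseteq K\sm\{p\}$. By minimality $L$ is good, and so is $L'$.

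Thus $\cF'$ is sound, and the vertices of $P$ are free and are not pivots of alive nests. No prescribed arc of $H$ enters $P$, because $N$ is a nest. So the vertices of $P$ are outward in $\cF'$. By Lemma~\ref{l:probes}, $K$ is good, a contradiction.
\end{proof}

\begin{theorem}\label{t:main}
For a partially oriented graph $G$, the following are equivalent:
\begin{enumerate}
\item $G$ has a structure;
\item $G$ is triangle-free and not blocked;
\item $G$ is triangle-free and has a 6-system.
\end{enumerate}
In particular, a non-oriented graph is a Burling graph if and only if it has no triangle and no blocked hole.
\end{theorem}

\begin{proof}
Lemma~\ref{l:sound} shows that (i) implies (ii), and we have observed that (ii) implies (iii). Let $\cF$ be a 6-system on a triangle-free graph $G$. By restricting $\cF$ to each component, we may assume that $G$ is connected. By Lemma~\ref{l:six}, $\cF$ is sound.

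If no nest is alive, then every vertex is free. Otherwise, choose an alive nest $N$ with a maximal pocket. By Lemma~\ref{l:swallow}, the vertices of its boundary are free in $\cF_N$. In both cases we have a sound 5-system with a free vertex $t$. Now Lemma~\ref{l:extend}, with $G_0=t$, gives a structure on $G$.
\end{proof}

\section{Oriented and local characterizations}\label{sec:cons}

We apply Theorem~\ref{t:main} to two further ways of producing a 6-system.

\subsection*{Invertible pairs}

Let $G$ be an oriented graph. For distinct vertices $y,z$, let $R(y,z)$ be the smallest set $R$ containing $y$ such that, for every arc $u\to v$:
\begin{itemize}[noitemsep]
\item if $u\in R$, then $v\in R$;
\item if $v\in R$ and $u$ is not an in-neighbor of $z$, then $u\in R$.
\end{itemize}

\begin{definition}
A \emph{sibling pair} is an ordered pair of distinct vertices with a common in-neighbor. A sibling pair $(y,z)$ \emph{forces} a sibling pair $(y',z')$ if
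\[y'\in R(y,z)\quad\text{and}\quad z\in R(z',y').\]
It is \emph{invertible} if there are sequences of forcing steps from $(y,z)$ to $(z,y)$ and from $(z,y)$ to $(y,z)$.
\end{definition}

\begin{theorem}\label{t:oriented}
An oriented graph is an oriented Burling graph if and only if it has no directed cycle and no invertible pair.
\end{theorem}

\begin{proof}
In a structure, $y\prec z$ implies that all of $R(y,z)$ is inside $z$, by (A3) and (A4). Suppose that $y\prec z$ and that $(y,z)$ forces $(y',z')$. Then $y'\prec z$. If $z'\prec y'$, then also $z\prec y'$, which is impossible. So $y'\prec z'$ by (A2). Hence no pair is invertible.

Conversely, suppose that $G$ has no directed cycle and no invertible pair. By definition, $(y,z)$ forces $(y',z')$ if and only if $(z',y')$ forces $(z,y)$. So forcing is the implication digraph of a 2-SAT formula, in which $(z,y)$ is the negation of $(y,z)$. Such a formula is satisfiable unless some literal lies in the same strong component as its negation~\cite{APT}. Hence there is a set $S$ of sibling pairs that is closed under forcing and contains exactly one of $(y,z)$ and $(z,y)$ for every sibling pair.

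Let $(y,z)\in S$ and $R=R(y,z)$. Then $z\notin R$, since otherwise $(y,z)$ forces $(z,y)$. So $R$ contains no neighbor of $z$. It is connected, every vertex of $N(R)$ is an in-neighbor of $z$, and no arc leaves $R$. Thus $(z,R)$ is a nest. In particular, the two vertices of a sibling pair are never adjacent. As $G$ is acyclic, it is triangle-free.

These nests have no opposite arcs, since all their arcs are arcs of $G$. If $(y,z),(y',z')\in S$ satisfy $z'\in R(y,z)$ and $z\in R(y',z')$, then $(y,z)$ forces $(z',y')$, a contradiction. So no two of these nests conflict. Every test has a vertex whose two neighbors on it are out-neighbors, so it carries one of these nests. Therefore the sets of such nests form a 6-system, and Theorem~\ref{t:main} applies.
\end{proof}

The following special case is needed in Section~\ref{sec:min}.

\begin{lemma}\label{l:tree}
Let $G$ be an oriented bipartite graph with all arcs going from $X$ to $Y$, in which every vertex of $X$ has a neighbor. Then $G$ has a structure if and only if there is a rooted tree on $Y$ in which every $N(x)$, $x\in X$, is a branch. Given such a tree, there is a structure in which every $x$ whose branch starts at the root is a probe.
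\end{lemma}

\begin{proof}
Given the tree, put each $y\in Y$ inside its proper ancestors. Put each $x\in X$ inside the proper ancestors of the first vertex of its branch. The axioms are immediate.

Conversely, by (A1), a structure orders $Y$ as a rooted forest. Each $N(x)$ is a chain by (A2). If $y\prec z\prec y'$ with $y,y'\in N(x)$, then $x\not\prec z$ by (A3), so $x\to z$ by (A4). Hence $N(x)$ is a branch. Make all roots but one children of the remaining root.
\end{proof}

A \emph{rooted path graph} is an intersection graph of branches of a rooted tree. Gavril~\cite{Gavril} proved that a graph is a rooted path graph if and only if there is a rooted tree on its maximal cliques in which the cliques containing any given vertex form a branch. By Lemma~\ref{l:tree} and Theorem~\ref{t:oriented}, this happens if and only if the oriented graph from its vertices to the maximal cliques containing them has no invertible pair. As far as we know, the minimal forbidden induced subgraphs of this class are also unknown; see~\cite{AB,CHL}.

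\subsection*{Local structures}

An \emph{ordered structure} is a structure together with a linear order $<$ such that $x<y$ whenever $x\to y$ or $x\prec y$. Every structure can be ordered~\cite[Lemma~5.3]{PT1}.

\begin{definition}
A non-oriented graph $G$ is \emph{$m$-locally Burling} if there is a non-empty family of ordered structures on induced subgraphs of $G$ with at most $m$ vertices such that:
\begin{enumerate}
\item the family is closed under restriction;
\item every member with fewer than $m$ vertices extends, within the family, to any given further vertex.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:local}
A graph is a Burling graph if and only if it is 14-locally Burling.
\end{theorem}

\begin{proof}
The restrictions of one ordered structure on $G$ form a suitable family. Conversely, suppose that a family is given. Then $G$ is triangle-free, since a triangle has no structure.

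A member \emph{witnesses} a nest $(z,L)$ if $y\prec z$ in it for some $y\in L$. By Lemma~\ref{l:pocket}, we can add a neighbor of $y$ in $L$, which is again inside $z$, and then forget $y$. In this way $y$ can be moved to any vertex of $L$, while up to four other vertices are kept. This has two consequences.
\begin{enumerate}[label=(\arabic*)]
\item No member witnesses both $(z,L)$ and $(z',L')$ with $z\in L'$ and $z'\in L$.
\item If a member witnesses a nest and contains both ends of one of its arcs, then it directs that edge as the nest does.
\end{enumerate}
Let $\cF$ consist of the sets of at most six nests that are witnessed by a common member. By (1) and (2), no such set contains a conflict.

Let $F\in\cF$ with $|F|\le5$, and let $v_0\dots v_\ell$ be a test for $F$. Take a member that witnesses $F$ and has at most ten vertices, and keep these vertices throughout. Add $v_0$ and $v_1$. If the test is a path, then $v_1\to v_0$ by (2). If it is a hole, we renumber it so that $v_1\to v_0$.

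Now walk along the test, keeping $v_0$ and at most three consecutive vertices. This uses at most 14 vertices in all. If some $v_i$ has both its neighbors on the test as out-neighbors, then by (A2) the current member witnesses a nest on the test, as required. Otherwise we obtain successively $v_i\to v_{i-1}$ and $v_i<v_0$ for $i=1,\dots,\ell$. For a path, $v_\ell\to v_{\ell-1}$ contradicts (2). For a hole, $v_\ell<v_0$ gives $v_\ell\to v_0$, so $v_\ell$ has two out-neighbors on the hole after all.

Thus $\cF$ is a 6-system, and Theorem~\ref{t:main} applies.
\end{proof}

\section{Minimal non-Burling graphs}\label{sec:min}

In this section, graphs are non-oriented. A graph is \emph{minimal non-Burling} if it is not a Burling graph but all its proper induced subgraphs are. Our construction transmits one bit of information along a zigzag of intervals with a common center. A similar zigzag occurs in the obstructions of Klav\'ik and Saumell~\cite{KS} to extending partial interval representations.

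Fix $k\ge1$ and put $n=2k+3$. Let $Z$ be the bipartite graph with sides
\[Y=\{c_0,\dots,c_n,w_1,w_2\},\qquad X=\{t,r_1,\dots,r_{n-1},e_1,f_1,e_2,f_2\},\]
and neighborhoods
\begin{align*}
N(t)&=\{c_0,\dots,c_n\}, & N(r_j)&=\{c_0,\dots,c_{j-1},c_{j+1}\},\\
N(e_1)&=\{c_0,c_1,w_1\}, & N(f_1)&=\{c_0,w_1\},\\
N(e_2)&=\{c_0,\dots,c_n,w_2\}, & N(f_2)&=\{c_n,w_2\}.
\end{align*}
The set $M=\{c_2,\dots,c_{k+1}\}\cup\{r_{k+2},\dots,r_{2k+1}\}$ induces $K_{k,k}$.

\begin{lemma}\label{l:notexposed}
In no structure on $Z$ is $t$ exposed.
\end{lemma}

\begin{proof}
Suppose that $t$ is exposed. We use Lemma~\ref{l:pocket} throughout, together with the fact that some nest holds on every hole. No nest that holds has $t$ in its pocket.

We first show that $t\to c_0$. Suppose that $c_0\to t$, and consider a nest that holds on the hole $tc_0r_jc_1$, for $j\in\{2,3\}$. Its pivot is not $r_j$, since $t$ is exposed. It is not $c_0$ or $c_1$, since that gives $t\to c_0$. So it is $t$, and $c_0\to r_j$. Hence $r_2$ and $r_3$ are comparable. But the path $r_2c_3t$ avoids $N[r_3]$ and the path $r_3c_2t$ avoids $N[r_2]$. So $t$ is inside $r_2$ or $r_3$, a contradiction.

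For $i\ge1$, a nest that holds on the hole $tc_0e_2c_i$ now has pivot $c_0$ or $c_i$. So $t\to c_i$ for all $i$, and the $c_i$ are pairwise comparable.

Let $(y,z,e,f,w)$ be either $(c_0,c_1,e_1,f_1,w_1)$ or $(c_n,c_{n-1},e_2,f_2,w_2)$. We claim that $y\prec z$. Otherwise $z\prec y$, so $e\to y$ and $e\to z$. Consider a nest that holds on the hole $eyfw$. Its pivot is not $e$, since that gives $y\to e$. It is not $w$ or $f$, since the pocket would contain the path $yt$ or the path $ezt$. So it is $y$, and $e\to w$. Hence $w$ and $z$ are comparable. But $z\prec w$ gives $t\prec w$, and $w\prec z$ gives $y\prec z$ along the path $wfy$. This proves the claim. So $c_0\prec c_1$ and $c_n\prec c_{n-1}$.

For $1\le j\le n-1$, the path $c_{j-1}r_jc_{j+1}$ avoids $N[c_j]$. So $c_{j-1}\prec c_j$ if and only if $c_{j+1}\prec c_j$. Starting from $c_0\prec c_1$, we obtain $c_2\prec c_1$, then $c_2\prec c_3$, then $c_4\prec c_3$, and so on. As $n$ is odd, we reach $c_{n-1}\prec c_n$, a contradiction.
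\end{proof}

\begin{lemma}\label{l:delete}
For every $v\in M$, the graph $Z\sm v$ has a structure in which $t$ is a probe.
\end{lemma}

\begin{proof}
In the sequence
\[c_{n-1},c_{n-3},\dots,c_2,c_0,c_1,c_3,\dots,c_{n-2},c_n,\]
every $N(r_i)$ is an interval. If $v=r_j$, let $I=\{c_0,\dots,c_j\}$. If $v=c_j$, delete it from the sequence and let $I=\{c_0,\dots,c_{j-1}\}$. In both cases $I$ is an interval that contains $c_0$ and $c_1$ but not $c_n$.

In $Z\sm v$, the neighborhood of every $r_i$ is contained in $I$ if $i<j$, and contains $I$ otherwise. So these neighborhoods remain intervals when $I$ is reversed. After the reversal, $c_1$ immediately precedes $c_0$, and $c_n$ is still last.

Regard the new sequence as a path rooted at its first vertex. Add $w_1$ as a child of $c_0$, and $w_2$ as a child of $c_n$. In this tree the neighborhood of every vertex of $X\sm\{v\}$ is a branch, and that of $t$ starts at the root. Apply Lemma~\ref{l:tree}.
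\end{proof}

\begin{theorem}\label{t:biclique}
For every $k$, some bipartite minimal non-Burling graph contains an induced $K_{k,k}$. Consequently, no family of forbidden induced subgraphs of bounded treewidth defines Burling graphs.
\end{theorem}

\begin{proof}
It is enough to find a bipartite non-Burling graph $G$ containing $Z$ as an induced subgraph, such that $G\sm v$ is a Burling graph for all $v\in M$. Indeed, every minimal non-Burling induced subgraph of $G$ then contains $M$.

If $Z$ is not a Burling graph, take $G=Z$ and use Lemma~\ref{l:delete}. Otherwise, let $G$ consist of $Z$ and a second copy $Z'$, sharing only the vertex $t$. For $v\in M$, Lemmas~\ref{l:delete} and~\ref{l:glue}(b) give a structure on $G\sm v$.

Suppose that $G$ has a structure. By Lemma~\ref{l:notexposed}, $t$ is inside some $z\in V(Z)$ and inside some $z'\in V(Z')$. The graph $Z'$ is connected, contains $t$ and avoids $N[z]$. So $z'\prec z$ by Lemma~\ref{l:pocket}. By symmetry $z\prec z'$, a contradiction.

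Finally, a family of forbidden induced subgraphs that defines the class contains every minimal non-Burling graph, and $K_{k,k}$ has treewidth $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abrishami} T.~Abrishami, M.~Bria\'nski, J.~Davies, X.~Du, J.~Masa\v{r}\'ikov\'a, P.~Rz\k{a}\.zewski and B.~Walczak, \emph{Burling graphs in graphs with large chromatic number}, SODA 2026, 3978--3998. arXiv:2510.19650.

\bibitem{AB} N.~Apollonio and L.~Balzotti, \emph{Two new characterizations of path graphs}, arXiv:2208.01001.

\bibitem{APT} B.~Aspvall, M.~F. Plass and R.~E. Tarjan, \emph{A linear-time algorithm for testing the truth of certain quantified Boolean formulas}, Inform. Process. Lett. 8 (1979), 121--123.

\bibitem{Burling} J.~P. Burling, \emph{On coloring problems of families of polytopes}, Ph.D. thesis, University of Colorado, 1965.

\bibitem{CHL} K.~Cameron, C.~Ho\`ang and B.~L\'ev\^eque, \emph{Asteroids in rooted and directed path graphs}, arXiv:0812.2734.

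\bibitem{Chalopin} J.~Chalopin, L.~Esperet, Z.~Li and P.~Ossona de Mendez, \emph{Restricted frame graphs and a conjecture of Scott}, Electron. J. Combin. 23 (2016), P1.30.

\bibitem{FHHR} T.~Feder, P.~Hell, J.~Huang and A.~Rafiey, \emph{Interval graphs, adjusted interval digraphs, and reflexive list homomorphisms}, Discrete Appl. Math. 160 (2012), 697--707.

\bibitem{FV} T.~Feder and M.~Y. Vardi, \emph{The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory}, SIAM J. Comput. 28 (1998), 57--104.

\bibitem{FHS} M.~Francis, P.~Hell and J.~Stacho, \emph{Forbidden structure characterization of circular-arc graphs and a certifying recognition algorithm}, SODA 2015. arXiv:1408.2639.

\bibitem{Gavril} F.~Gavril, \emph{A recognition algorithm for the intersection graphs of directed paths in directed trees}, Discrete Math. 13 (1975), 237--249.

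\bibitem{KS} P.~Klav\'ik and M.~Saumell, \emph{Minimal obstructions for partial representations of interval graphs}, Electron. J. Combin. 25 (2018), P4.55.

\bibitem{Pawlik} A.~Pawlik, J.~Kozik, T.~Krawczyk, M.~Laso\'n, P.~Micek, W.~T. Trotter and B.~Walczak, \emph{Triangle-free intersection graphs of line segments with large chromatic number}, J. Combin. Theory Ser. B 105 (2014), 6--10.

\bibitem{P} P.~Pournajafi, \emph{Burling graphs as intersection graphs}, arXiv:2211.06980.

\bibitem{PT1} P.~Pournajafi and N.~Trotignon, \emph{Burling graphs revisited, part I: New characterizations}, arXiv:2104.07001.

\bibitem{PT2} P.~Pournajafi and N.~Trotignon, \emph{Burling graphs revisited, part II: Structure}, arXiv:2106.16089.

\bibitem{RW} P.~Rz\k{a}\.zewski and B.~Walczak, \emph{Polynomial-time recognition and maximum independent set in Burling graphs}, WG 2025. arXiv:2407.16666.

\end{thebibliography}

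\end{document}
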